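\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\V{{\cal V}}
\def\U{{\cal U}}
\def\E{{\cal E}}
\def\qed{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{\bf Principle of equivalence for flavor states: the exact size of the
quantum violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper establishes: (a) the exact size of the quantum violation of the
universality of free fall for flavor states, and (b) its dependence on the mass
splitting for wave packets of bounded size. Inertial and gravitational masses
are equal throughout. Classically, the fall of one body can then be duplicated
by any other. How well can one flavor duplicate the fall of another, if it may
be given any wave packets whatever? I prove that the worst-case error in the
position probabilities equals the total variation distance between the two mass
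distributions. This is $|\cos2\theta|$ for two flavors, and it is $1$ for two
different mass eigenstates, however close their masses. The states responsible
have no classical counterpart. For two flavors with $1<m_2/m_1\le2$ and packets
with $\Delta z\,\Delta p\le N\hbar$, $N$ large, the error is
$|\cos2\theta|\min\{1,N\ln(m_2/m_1)\}$ up to absolute constants. The exact value
holds non-relativistically in a uniform field plus any bounded potential. For
one-dimensional motion in a freely falling frame, it also holds at arbitrarily
high energy, and with the gravitationally modified de Broglie relation.
\end{abstract}

%............................................................................

Let $m_1,\dots,m_J$ be distinct positive masses. A flavor state of a neutrino,
or of an atom with several internal levels, has the form
\begin{equation}
|\nu_\alpha\rangle=\sum_j\U_{\alpha j}|m_j\rangle,\qquad
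w_{\alpha j}:=|\U_{\alpha j}|^2 ,
\end{equation}
with $\U$ unitary. For two flavors $\alpha,\beta$ with mixing angle $\theta$,
the weights are $(\cos^2\theta,\sin^2\theta)$ and $(\sin^2\theta,\cos^2\theta)$.

Ahluwalia \cite{dva} (see also \cite{ara}) argued that states without a
classical counterpart violate the principle of equivalence even when the
dynamics respects it, and called the effect qVEP. He estimated it by the
fractional spread $f_\alpha$ of the mass, or of the energy. For two nearly
degenerate masses his formulae give
$f_\alpha-f_\beta\simeq\frac14(\delta m/m)^2\sin4\theta$. In the relativistic
limit they give a quantity proportional to $(\Delta m^2)^2\sin4\theta/E^4$.
A spread in mass, however, is not yet a difference between two falls. My aim is
to replace these estimates by a quantity defined through observed positions, and
to calculate it. I treat non-relativistic motion first.

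Take the Hamiltonian
\begin{equation}
H=\hat m c^2+\frac{{\bf p}^2}{2\hat m}+\hat m\,[\,gz+\Phi({\bf r})\,],
\label{ham}
\end{equation}
in one or three dimensions, where $\Phi$ is real and bounded. The same operator
$\hat m$ is the inertial and the gravitational mass. A {\em preparation} of
flavor $\alpha$ is a vector $\sum_j\U_{\alpha j}\,\psi_j\otimes|m_j\rangle$ with
normalized wave packets $\psi_j$, or any mixture of such vectors. Call the set
of preparations ${\cal P}_\alpha$. Since $\hat m$ commutes with $H$ and with
${\bf r}$, the distribution of the position after an undisturbed fall of
duration $t$ is
\begin{equation}
P^\rho_t=\sum_j w_{\alpha j}\,P^{\rho_j}_t,\qquad\rho\in{\cal P}_\alpha .
\label{mix}
\end{equation}
Here $\rho_j$ is a density operator for a particle of mass $m_j$. Every choice
of the $\rho_j$ occurs, as one sees by drawing the $\psi_j$ independently.

Galileo's form of the principle says that bodies released alike fall alike. What
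``released alike'' should mean for quantum bodies is debatable, so I allow the
second body every possible release. With $d(P,Q)=\sup_Z|P(Z)-Q(Z)|$ the total
variation distance, and $0<\tau\le\infty$ the available time, define
\begin{equation}
\V_{\alpha\beta}:=\sup_{\rho\in{\cal P}_\alpha}\;\inf_{\sigma\in{\cal P}_\beta}
\;\sup_{0\le t<\tau}\;d\,(P^\rho_t,P^\sigma_t).
\label{def}
\end{equation}
I call $\sigma$ the imitator. Classically (\ref{def}) vanishes, since the
imitator may copy the distribution of initial positions and velocities. A
non-zero value cannot be blamed on a poor matching of initial conditions.

\head{Theorem 1.} {\em For any number of flavors, any $g$, any bounded $\Phi$
and any $\tau>0$,
\begin{equation}
\V_{\alpha\beta}=\frac12\sum_j
\Big|\,|\U_{\alpha j}|^2-|\U_{\beta j}|^2\Big| .
\label{main}
\end{equation}
The supremum is approached by product states $\psi\otimes|\nu_\alpha\rangle$.
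In particular, $\V_{\alpha\beta}=|\cos2\theta|$ for two flavors, and $\V=1$ for
two different mass eigenstates.}
\medskip

The masses have dropped out of (\ref{main}). They return when the size of the
packets is limited. Let $\V^{(N)}_{\alpha\beta}$ be (\ref{def}) with the first
supremum restricted to states for which every $\rho_j$ has
$\Delta z\,\Delta p\le N\hbar$. The imitator remains unrestricted.

\head{Theorem 2.} {\em Consider two flavors in one dimension, with $\Phi=0$ and
$\delta:=\ln(m_2/m_1)>0$. For all $N\ge\frac12$,
\begin{equation}
\V^{(N)}_{\alpha\beta}\le|\cos2\theta|\,\min\{1,N\delta\}.
\label{up}
\end{equation}
There are absolute constants $a_0>0$ and $N_0$ such that, for $N\ge N_0$ and
$m_2\le2m_1$,}
\begin{equation}
\V^{(N)}_{\alpha\beta}\ge a_0\,|\cos2\theta|\,\min\{1,N\delta\}.
\label{low}
\end{equation}

The closest earlier work is the following. Viola and Onofrio \cite{vo} matched
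the mean initial positions and velocities of two masses, and found
mass-dependent fluctuations for Gaussian and cat states. Seveso, Peri and Paris
\cite{spp} measured the mass dependence by the Fisher information of given
preparations. Anastopoulos and Hu \cite{ah} showed that particles with the same
position-velocity Wigner function fall identically in a uniform field, also in
superpositions of masses. They noted that it is unclear how to prepare matching
states in general. An obstruction comes from the theory of the
Narcowich-Wigner spectrum \cite{nar,bw,fri}. Dias and Prata \cite{dp} proved
that the Wigner function of a non-Gaussian pure state is not a Wigner function
for any other positive value of $\hbar$. As only $\hbar/m$ matters here, this
forbids an exact match between two definite masses. It does not say how good an
approximate match can be, and it does not cover several masses at once.
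Theorems 1 and 2 answer both questions, and I know of no earlier determination
of either quantity. A different line of work concerns inertial and gravitational
masses that differ, either by hypothesis \cite{zb,rosi,osv} or effectively,
through mixing \cite{bjll}. No such difference enters here.

%............................................................................

To begin the proofs, consider a free particle on a line. Fix units of length and
time, and write $\eta=\hbar/m$, $\hat k=-i\partial_x$ and
$S_t=\exp(-i\eta t\hat k^2/2)$. The tests below consist of one position
measurement at a random time, as in Tsirelson's test of the quantum oscillator
\cite{tsi}. The outcome receives a score given by a real trigonometric
polynomial,
\[
G(x,t)=\sum_{q,\omega}G_{q\omega}\,e^{i(qx-\omega t)} ,
\]
whose frequencies need not be commensurate. If $t$ is uniform on $[0,T]$, the
mean score is the expectation of the self-adjoint operator
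\begin{equation}
A^\eta_T[G]:=\frac1T\int_0^T S_t^\dagger\,G(\hat x,t)\,S_t\,dt
=\sum_{q,\omega}G_{q\omega}\,e^{iq\hat x}\,
\chi\Big(T\big[\eta q\hat k+\tfrac12\eta q^2-\omega\big]\Big).
\label{A}
\end{equation}
Here $\chi(y)=\int_0^1e^{iyu}du$. Both $|\chi(y)|$ and $|\chi'(y)|$ are at most
$\min\{1,2/|y|\}$. The basic estimate, an instance of Schur's test, is
\begin{equation}
\big\|A^\eta_T[G]\big\|\le\sup_{v\in\mathbb R}\;\sum_{q,\omega}|G_{q\omega}|\,
\Big|\chi\Big(T\big[qv+\tfrac12\eta q^2-\omega\big]\Big)\Big| .
\label{schur}
\end{equation}
To see it, let $\mu_{q\omega}(k)$ be the summand at $v=\eta k$, and let
$\tilde\phi$ be the Fourier transform of a state $\phi$. Since $G$ is real,
$\mu_{q\omega}(k)=\mu_{-q,-\omega}(k+q)$. With $2ab\le a^2+b^2$ this gives
\[
|\langle\phi|A^\eta_T[G]|\phi\rangle|
\le\sum_{q,\omega}\int\mu_{q\omega}(k)\,|\tilde\phi(k)\tilde\phi(k+q)|\,dk
\le\int\sum_{q,\omega}\mu_{q\omega}(k)\,|\tilde\phi(k)|^2dk .
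\]
For $\eta=0$, the right side of (\ref{schur}) bounds the average of $G$ over
$[0,T]$ along any classical trajectory $x_0+vt$.

A term with $q\ne0$ is {\em resonant} at the single velocity $v$ for which
\begin{equation}
qv+\tfrac12\eta q^2=\omega .
\label{res}
\end{equation}
Suppose that every term has $q\neq0$ and $|G_{q\omega}|\le G_*$, and that at
most $D$ terms are resonant at any one velocity. Surround the finitely many
resonant velocities by disjoint open intervals. Outside its own interval each
summand in (\ref{schur}) is $O(1/T)$, uniformly in $v$. Hence
\begin{equation}
\limsup_{T\to\infty}\big\|A^\eta_T[G]\big\|\le D\,G_* ,
\label{deg}
\end{equation}
and likewise in the classical case.

I also need normalizable versions of plane waves. Fix a unit vector $\E$ whose
Fourier transform is smooth and supported in $[-1,1]$, and put
$\E_R(x)=R^{-1/2}\E(x/R)$ for $R\ge1$. If $u(x,t)$ is a finite sum of freely
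evolving plane waves, then
\begin{equation}
\big\|S_t\big(\E_R\,u(\cdot,0)\big)-\E_R\,u(\cdot,t)\big\|\le\frac{C\eta t}{R},
\qquad
\int|\E_R|^2e^{iqx}dx=0\quad\mbox{for }|q|>\frac2R .
\label{env}
\end{equation}
The constant depends only on the number of waves and on bounds for their
amplitudes and wave numbers. The first statement holds because the wave numbers
of $\E_Re^{ikx}$ lie within $1/R$ of $k$. The second shows that, for large $R$,
integrating a given trigonometric polynomial against $|\E_R|^2$ returns its mean
over $x$.

%............................................................................

The heart of the argument is a score that is close to one for a chosen state of
the right mass, and close to zero for every state of a wrong mass.

\head{Proposition.} {\em Let $\Sigma$ be a finite set of positive numbers and
let $\epsilon>0$. There exist $T>0$, a trigonometric polynomial $B(t)\ge0$ with
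$\int_0^TB\,dt=T$, a unit vector $\psi$ with smooth, compactly supported Fourier
transform, and real trigonometric polynomials $F_\eta(x,t)$, such that for all
$\eta\in\Sigma$
\begin{align}
\langle\psi|A^\eta_T[B\,(F_\eta-1)^2]|\psi\rangle&<\epsilon,\label{pass}\\
\big\|A^{\eta'}_T[B\,F_\eta^2]\big\|&<\epsilon
\qquad(\eta'\in\Sigma,\ \eta'\ne\eta).\label{fail}
\end{align}
The average of $BF_\eta^2$ over $[0,T]$ along any classical free trajectory is
also less than $\epsilon$.}

\head{Proof.} Choose an integer $n\ge2$ with $5/n^2<\epsilon$, and set $M=n^4$.
Let $\mathbb F$ be the countable field generated by $\Sigma$ over the rationals.
Choose real wave numbers $\kappa_{sa}$, with $1\le s\le M$ and $1\le a\le n$,
that are algebraically independent over $\mathbb F$. The index $s$ labels $M$
gratings of $n$ waves each. For $\eta\in\Sigma$ put
\begin{gather*}
\varphi_{sa}=\kappa_{sa}x-\tfrac12\eta\kappa_{sa}^2t,\qquad
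u_s=\frac1{\sqrt n}\sum_ae^{i\varphi_{sa}},\\
X_s=|u_s|^2-1=\frac1n\sum_{a\ne b}e^{i(\varphi_{sa}-\varphi_{sb})},\qquad
F_\eta=\frac1M\sum_sX_s .
\end{gather*}
Note that $|X_s|\le n$. The state will be $\psi=\E_R\,u(\cdot,0)$, where
$u(x,0)=\prod_su_s(x,0)$. It does not depend on $\eta$, and it is normalized for
large $R$. The free evolution of the product is
\begin{equation}
u(x,t)=n^{-M/2}\sum_{a_1,\dots,a_M}\exp\Big(i\sum_s\varphi_{sa_s}\Big)
\exp\Big(-i\eta t\sum_{s<s'}\kappa_{sa_s}\kappa_{s'a_{s'}}\Big).
\label{prod}
\end{equation}

{\em The distribution of times.} The last factor in (\ref{prod}) couples the
gratings. I select times at which it is nearly one, using a standard device from
the theory of almost periodic functions. Let $\Gamma$ be the finite set of
numbers $\eta\kappa_{sa}\kappa_{s'b}$ with $\eta\in\Sigma$ and $s<s'$. Define
\[
\Pi(t)=\prod_{\gamma\in\Gamma}\cos^2(\gamma t/2),\qquad
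B=\Pi^L\big/\,\overline{\Pi^L},
\]
where $L$ is a positive integer and the bar is the mean over infinite time.
Since $B\ge0$ and $\overline B=1$, every Fourier coefficient of $B$ has modulus
at most one. Its frequencies are integer combinations of elements of $\Gamma$.

The function $\Pi^L$ is the squared modulus of
$\prod_\gamma[(1+e^{i\gamma t})/2]^L$. This product has at most
$(L+1)^{|\Gamma|}$ frequencies, and its coefficients sum to one. By the
Cauchy-Schwarz inequality, $\overline{\Pi^L}\ge(L+1)^{-|\Gamma|}$. Jensen's
inequality then gives
\begin{equation}
\overline{B(1-\Pi)}=1-\overline{\Pi^{L+1}}\big/\,\overline{\Pi^L}
\le1-(L+1)^{-|\Gamma|/L}\longrightarrow0\qquad(L\to\infty).
\label{conc}
\end{equation}

{\em The right mass.} The $\kappa_{sa}$ are rationally independent. The mean
over $x$ of a polynomial in the $e^{\pm i\varphi_{sa}}$ is therefore its average
over independent uniform phases. With the weight $\prod_s|u_s|^2$, the $X_s$ are
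independent and identically distributed. The unweighted average of $|u_s|^4$ is
$2-1/n$, so the weighted mean of $X_s$ is $1-1/n$. Thus, at every time,
\[
{\rm mean}_x\Big[(F_\eta-1)^2\prod_s|u_s|^2\Big]
\le\frac1{n^2}+\frac{n^2}{M}=\frac2{n^2}.
\]
For $\gamma\in\Gamma$ one has $|e^{i\gamma t}-1|\le2\sqrt{1-\Pi(t)}$. Hence
(\ref{prod}) implies
\[
{\rm mean}_x\big[(F_\eta-1)^2|u|^2\big]\le\frac2{n^2}+C_n\sqrt{1-\Pi(t)},
\]
with $C_n$ depending only on $n$. Multiply by $B$ and average over $[0,T]$. Let
$R\to\infty$, using (\ref{env}), and then let $T\to\infty$. By the
Cauchy-Schwarz inequality, the upper limit of the left side of (\ref{pass}) is
at most
\[
\frac2{n^2}+C_n\Big[\,\overline{B(1-\Pi)}\,\Big]^{1/2}.
\]
By (\ref{conc}), I can fix $L$ so that this is at most $3/n^2$.

{\em A wrong mass.} Let $\eta'\in\Sigma\cup\{0\}$ with $\eta'\ne\eta$, the value
zero standing for classical motion. Pointwise,
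\begin{equation}
0\le BF_\eta^2\le\frac{B}{n^2}+\frac1{M^2}\sum_{s\ne s'}BX_sX_{s'} .
\label{square}
\end{equation}
Fix $s\ne s'$. The terms of $BX_sX_{s'}$ have
\begin{align*}
q&=\kappa_{sa}-\kappa_{sb}+\kappa_{s'a'}-\kappa_{s'b'},\\
\omega&=\tfrac12\eta\,(\kappa_{sa}^2-\kappa_{sb}^2+\kappa_{s'a'}^2
-\kappa_{s'b'}^2)+\omega_B,
\end{align*}
where $a\ne b$, $a'\ne b'$, and $\omega_B$ is a frequency of $B$. The number $q$
is non-zero and determines $a,b,a',b'$. Each coefficient therefore has modulus
at most $1/n^2$.

I claim that at most four terms are resonant at any velocity $v$. Since $q$ and
$v$ fix $\omega$ through (\ref{res}), it suffices to count the values of $q$. A
resonant velocity has the form $v=\omega/q-\eta'q/2$. By algebraic independence,
it corresponds to a unique rational function of the $\kappa$'s, regarded as
indeterminates over $\mathbb F$. There are two cases.

If this function is not a polynomial, its reduced denominator is the irreducible
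linear form $q$. Then $v$ fixes $q$ up to a constant factor, and hence up to
sign. This leaves at most two terms.

If it is a polynomial, set to zero all the variables outside grating $s$ in the
identity $qv+\eta'q^2/2=\omega$. This removes $\omega_B$, each of whose
monomials involves two different gratings. After division by
$\kappa_{sa}-\kappa_{sb}$, what remains of $v$ is
\begin{equation}
\frac{\eta-\eta'}2\,\kappa_{sa}+\frac{\eta+\eta'}2\,\kappa_{sb}.
\label{key}
\end{equation}
Neither coefficient vanishes, so $v$ fixes the pair $\{a,b\}$. In the same way
it fixes $\{a',b'\}$. This leaves at most four terms and proves the claim.
(For $\eta'=\eta$ the index $a$ drops out of (\ref{key}), and many terms
resonate together. This is how the right mass attains its score.)

By (\ref{deg}) and (\ref{square}), the upper limit of the left side of
(\ref{fail}) as $T\to\infty$ is at most $5/n^2$. The same holds for classical
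trajectories. Finally take $T$ large, divide $B$ by $T^{-1}\int_0^TB\,dt$, which
tends to one, and then take $R$ large. \qed

%............................................................................

\head{Proof of Theorem 1.} Denote the right side of (\ref{main}) by $\Delta$.
An imitator that uses the same $\rho_j$ as the original errs by at most
$\Delta$, by (\ref{mix}). Hence $\V_{\alpha\beta}\le\Delta$.

For the converse, first take free motion on a line. Apply the Proposition to the
numbers $\eta_j=\hbar/m_j$, and prepare $\psi\otimes|\nu_\alpha\rangle$. Let
$J_+=\{j:w_{\alpha j}>w_{\beta j}\}$, so that
$\Delta=\sum_{j\in J_+}(w_{\alpha j}-w_{\beta j})$. Draw $t$ with density $B/T$
on $[0,T]$, and ask whether the particle lies in
\[
Z_t=\{x:\ F_{\eta_j}(x,t)\ge\tfrac12\ \mbox{ for some }j\in J_+\}.
\]
By (\ref{pass}) and Markov's inequality, the state $\psi$ with a mass in $J_+$
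lies there with probability at least $1-4\epsilon$. By (\ref{fail}), any state,
pure or mixed, with a mass outside $J_+$ lies there with probability at most
$4J\epsilon$. So every imitator satisfies
\begin{equation}
\frac1T\int_0^TB(t)\,\big[P^\rho_t(Z_t)-P^\sigma_t(Z_t)\big]\,dt
\ \ge\ \Delta-4(J+1)\epsilon .
\label{gap}
\end{equation}
The distance $d(P_t^\rho,P_t^\sigma)$ is then at least this large at some time.

Now restore the field. For $\Phi=0$, the Heisenberg operator $z(t)+gt^2/2$ is
that of a free particle. Its distribution depends only on the reduced state of
the vertical motion, so (\ref{gap}) applies in three dimensions too. The free
equation is unchanged when lengths are multiplied by $\ell$ and times by
$\ell^2$. I may therefore run the whole test in the time $\ell^2T<\tau$. By
Duhamel's formula, $\Phi$ changes the evolution operators during this time by at
most $\ell^2T\max_jm_j\sup|\Phi|/\hbar$ in norm. It changes each probability by
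at most twice that amount, whatever the state. Let $\ell\to0$ and then
$\epsilon\to0$. \qed

These states have no classical counterpart in a strong sense. Take $\Phi=0$ and
let $j$ run over all the masses in the definition of $Z_t$. The last assertion
of the Proposition then shows that every classical ensemble is, at some time, at
distance at least $1-4(J+1)\epsilon$ from $P^\rho_t$.

%............................................................................

\head{Proof of Theorem 2.} The uniform field is removed as before. Assume
$\cos2\theta\ne0$, since otherwise Theorem 1 gives zero. Label the masses $+$
and $-$ so that
\[
w_{\alpha+}-w_{\beta+}=w_{\beta-}-w_{\alpha-}=|\cos2\theta| .
\]

{\em Upper bound.} I construct a state $\rho'$ of mass $m_-$ whose fall stays
within $N\delta$ of that of $\rho_+$. By a Galilean transformation, assume that
$\rho_+$ has zero mean position and velocity. Let $\rho'$ be its dilation by the
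factor $r=(\eta_-/\eta_+)^{1/2}$. Then $\hat x+t\eta_-\hat k$ is distributed in
$\rho'$ as $r(\hat x+t\eta_+\hat k)$ is in $\rho_+$.

Choose the unit of length so that $\Delta x=\Delta k$ in $\rho_+$. The operator
$\hat x+t\eta_+\hat k$ is a multiple of a rotated quadrature $Q$. If $Q'$ is the
conjugate quadrature, then $\langle Q^2+Q'^2\rangle=2\Delta x\Delta k\le2N$.
Write the density of $Q$ as $P(y)=\sum_ip_i|\phi_i(y)|^2$, where the $\phi_i$
are the eigenvectors of $\rho_+$ in the $Q$ representation. Then
\[
\int|yP'(y)|\,dy\le2\sum_ip_i\,\|y\phi_i\|\,\|\phi_i'\|
\le\langle Q^2+Q'^2\rangle\le2N .
\]
The derivative of $e^{-u}P(e^{-u}y)$ with respect to $u$ therefore has $L^1$
norm at most $1+2N$. Since $|\ln r|=\delta/2$, the distributions of $Q$ and $rQ$
are at distance at most $(1+2N)\delta/4\le N\delta$. This holds for every $t$.

Now let the imitator use $\sigma_+=\rho_+$ and
$w_{\beta-}\sigma_-=w_{\alpha-}\rho_-+|\cos2\theta|\,\rho'$. Its error is at
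most $|\cos2\theta|N\delta$. Together with Theorem 1 this proves (\ref{up}).

{\em Lower bound.} Here I use the oscillating density grating of three waves.
It is the signal of the contrast interferometer with which Gupta {\em et al.}\
measured the atomic recoil frequency \cite{gupta}. Let $\zeta$ be a smooth, even
probability density supported in $[-1,1]$. For a constant $W\ge1$ to be fixed,
and $T\ge3000$, take the score
\begin{equation}
G(x,t)=\int d\xi\,\zeta(\xi)\;2\cos(q_\xi x)\cos(t/2),\qquad
q_\xi=1+\frac{\xi}{WT}.
\label{score}
\end{equation}
It obeys $|G|\le2$ and $|G-2\cos x\cos(t/2)|\le2|x|/(WT)$. For
$\frac12\le\eta\le2$, let $\Lambda(\eta)$ be the top of the spectrum of
$A=A^\eta_T[G]$. This is the supremum of the mean score over all states of that
mass. I need three facts about it.

First,
\begin{equation}
\Lambda(\eta)\le0.6\qquad\mbox{if }\ T|\ln\eta|\ge1000 .
\label{off}
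\end{equation}
Indeed, $2\cos(q_\xi x)\cos(t/2)$ has four terms with coefficient $\frac12$.
They are resonant at $v=\pm1/(2q_\xi)\pm\eta q_\xi/2$. The hypothesis implies
$T|\eta-1|\ge500$, so these velocities are separated by at least
$|\eta-1|/2-4/T\ge|\eta-1|/4$. Any $v$ is then at least $|\eta-1|/8$ away from
three of them. As $q_\xi\ge\frac12$, (\ref{schur}) bounds the norm by
$\frac12+48/(T|\eta-1|)<0.6$. Integration over $\xi$ gives (\ref{off}).

Second, there are absolute constants $W$ and $T_0\ge3000$ such that
\begin{equation}
\Lambda(1)\ge0.7,\qquad\Lambda(\eta)\ge0.4\quad(\tfrac12\le\eta\le2),
\qquad\mbox{for }T\ge T_0 .
\label{on}
\end{equation}
Use trial states $\E_R\,u(\cdot,0)$ with $R=\sqrt W\,T$. For $\eta=1$ take
$u=2^{-1/2}+e^{-it/2}\cos x$. The mean over $x$ of $2\cos x\cos(t/2)|u|^2$ is
then $\sqrt2\cos^2(t/2)$. For general $\eta$ take the equal superposition of the
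wave numbers $1/(2\eta)\pm\frac12$. Then $|u|^2=1+\cos(x-t/2)$, and the mean is
$\cos^2(t/2)$. By (\ref{env}), the mean scores are $1/\sqrt2$ and $1/2$
respectively, up to errors of order
\[
T/R+R/(WT)+1/T=2W^{-1/2}+1/T ,
\]
uniformly in $\eta$. This gives (\ref{on}). Fix $W$ from now on.

Third, $\Lambda(\eta)$ is approached by pure states with
$\Delta x\,\Delta k\le C_0T$, where $C_0\ge1$ is absolute. By (\ref{A}) and the
evenness of $\zeta$, $A$ is the sum of the four operators
\[
\frac12\int d\xi\,\zeta(\xi)\,e^{iq\hat x}\chi(y),\qquad
q=\pm1+\frac\xi{WT},\qquad
y=T\big[\eta q\hat k+\tfrac12\eta q^2\pm\tfrac12\big],
\]
with independent signs. Since $\frac12\le|q|\le\frac32$, one has
$|k+q|\le C(1+|y|)$. Thus $(k+q)\chi(y)$ and $(k+q)\chi'(y)$ are uniformly
bounded. The identity $\hat ke^{iq\hat x}=e^{iq\hat x}(\hat k+q)$ gives
$\|\hat kA\|\le C$. Next, $\hat xe^{iq\hat x}=-iWT\,\partial_\xi e^{iq\hat x}$
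and $\partial_\xi y=\eta(\hat k+q)/W$. An integration by parts in $\xi$ gives
$\|\hat xA\|\le CT$. Choose unit vectors $\phi_i$ with
$(A-\Lambda)\phi_i\to0$. The scores of the states $A\phi_i/\|A\phi_i\|$ tend to
$\Lambda$. Because $\|A\phi_i\|\to\Lambda\ge0.4$, these states obey the stated
bound for large $i$.

To combine the three facts, put $N_0=C_0T_0$ and $T=N/C_0$. Let
$i_*=\lceil1000/(T\delta)\rceil$, and consider
$\eta^{(i)}=(\eta_-/\eta_+)^i$ for $0\le i\le i_*$. These numbers lie in
$[\frac12,2]$, since either $i_*=1$ and $\delta\le\ln2$, or
$i_*\delta<2000/T<\ln2$. By (\ref{off}) and (\ref{on}), $\Lambda$ falls by at
least $0.1$ along the sequence. For some $i$, therefore,
\[
\Lambda(\eta^{(i)})-\Lambda(\eta^{(i+1)})\ge0.1/i_* .
\]
Choose the units so that $\eta_+=\eta^{(i)}$, hence $\eta_-=\eta^{(i+1)}$, and
so that $T$ is shorter than $\tau$. Prepare flavor $\alpha$ with the nearly
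optimal packets of the third fact. Its mean score is arbitrarily close to
$\sum_jw_{\alpha j}\Lambda(\eta_j)$, while no imitator exceeds
$\sum_jw_{\beta j}\Lambda(\eta_j)$. Since $|G|\le2$, the two mean scores differ
by at most $4\sup_td(P_t^\rho,P_t^\sigma)$. Hence
\[
\V^{(N)}_{\alpha\beta}\ge\frac{|\cos2\theta|}{40\,i_*}
\ge\frac{|\cos2\theta|}{40\,[\,1+1000\,C_0/(N\delta)\,]},
\]
which implies (\ref{low}). \qed

%............................................................................

I turn to relativistic particles and to the modified wave-particle duality. One
argument covers both. Work in one dimension, in a freely falling frame without
tidal forces, and with $\tau=\infty$. Let the wave number $K$ range over an open
interval $I$, and let the mass $m_j$ have the frequency $\Omega_j(K)$. The
position density is the squared modulus of the Fourier transform of the wave
function in $L^2(I,dK)$.

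Assume that each $\Omega_j$ is twice continuously differentiable with
$\Omega_j''>0$, and that the group velocities $\Omega_j'$ all have the same
range. Given a carrier wave number $K_0\in I$, define $V_j$, $K_{jl}$ and
$\eta_{jl}$ by
\begin{equation}
V_j=\Omega_j'(K_0)=\Omega_l'(K_{jl}),\qquad\eta_{jl}=\Omega_l''(K_{jl}).
\end{equation}
Thus $K_{jl}$ is the wave number at which mass $l$ keeps pace with mass $j$.

\head{Theorem 3.} {\em Suppose that $\eta_{jl}\ne\eta_{jj}$ whenever $l\ne j$.
Then (\ref{main}) holds. It still holds if $\rho$ is restricted to product
states whose wave numbers lie in any given neighborhood of $K_0$.}

\head{Proof.} The upper bound is unchanged. For the lower bound, apply the
Proposition to $\Sigma=\{\eta_{jl}\}$. For large $\ell$, prepare the packet
$\ell^{-1/2}e^{iK_0z}\psi(z/\ell)$. Draw $t/\ell^2$ with density $B/T$, and test
for mass $j$ with the function
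\[
F_{\eta_{jj}}\big((z-V_jt)/\ell,\ t/\ell^2\big).
\]
When this test acts on mass $l$, write $K=K_{jl}+k/\ell$. The score operators
keep the form (\ref{A}), with $\eta qk+\frac12\eta q^2$ replaced by
\[
D_\ell(k)=\ell^2\Big[\Omega_l\Big(K_{jl}+\frac{k+q}\ell\Big)
-\Omega_l\Big(K_{jl}+\frac k\ell\Big)-\frac{V_jq}\ell\Big].
\]
Only those $k$ for which both arguments lie in $I$ contribute to an expectation.

As $\ell\to\infty$, $D_\ell$ tends to
$D_\infty(k)=\eta_{jl}(qk+\frac12q^2)$, uniformly on bounded sets. For $q=0$
both vanish. For $q\ne0$ both are monotone in $k$, because $\Omega_l$ is convex.
Given $Y>0$, take a bounded interval at whose two ends $D_\infty-\omega$ has
opposite signs and modulus greater than $Y$. For large $\ell$ the same is true
of $D_\ell-\omega$. Outside that interval, both $\chi(T[D_\ell-\omega])$ and
$\chi(T[D_\infty-\omega])$ have modulus at most $2/(TY)$. Since $Y$ is
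arbitrary, these multipliers converge uniformly in $k$.

There are finitely many terms, so the expectations converge uniformly over all
states, including imitators of arbitrary energy. For $l=j$ one has
$K_{jj}=K_0$, and the prepared packet becomes $\psi$. Hence (\ref{pass}) and
(\ref{fail}) hold for the new tests when $\ell$ is large, and (\ref{gap})
follows as before. \qed

For a relativistic particle with the Newton-Wigner position \cite{nw}, one has
$I=\mathbb R$ and $\Omega_j=(c^2K^2+m_j^2c^4/\hbar^2)^{1/2}$. Then
\begin{equation}
\eta_{jl}=\frac\hbar{m_l}\Big(1-\frac{V_j^2}{c^2}\Big)^{3/2},
\end{equation}
and the hypothesis holds for every $K_0$. The value (\ref{main}) is thus
approached at any energy, by states whose mass components share one momentum
distribution.

The commutator $[x,p]=i\hbar(1+\lambda_P^2p^2/\hbar^2)$ of Kempf, Mangano and
Mann \cite{kmm}, with $\lambda_P$ the Planck length, leads to the modified de
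Broglie relation of \cite{kmm,dva}:
\begin{equation}
K=\frac1{\lambda_P}\tan^{-1}\frac{\lambda_Pp}\hbar,\qquad
|K|<\frac\pi{2\lambda_P}.
\end{equation}
The wavelength $2\pi/|K|$ never falls below $4\lambda_P$. Position acts as
$i\partial_K$, and I adopt for it the Fourier prescription above
(cf.\ \cite{acf}). Take $\hbar\Omega_j=E_j(p(K))$, with either the Newtonian or
the relativistic energy. Then $\hbar\Omega_j''=E_j''p'^2+E_j'p''>0$, because
$E_j'$ and $p''$ both have the sign of $K$. The range of $\Omega_j'$ is the whole
line. At $K_0=0$ one finds $\eta_{jl}=\hbar/m_l$, so Theorem 3 applies. A
smallest wavelength common to all species leaves the violation exactly as it
was.

%............................................................................

Two examples illustrate the results. For tribimaximal mixing \cite{hps}, the
electron flavor has weights $(\frac23,\frac13,0)$, and the other two flavors both
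have $(\frac16,\frac13,\frac12)$. Hence $\V_{e\mu}=\V_{e\tau}=\frac12$ and
$\V_{\mu\tau}=0$. In the last case both flavors have a spread in mass, yet each
can duplicate every fall of the other.

For the two hyperfine levels of $^{87}$Rb used in \cite{rosi}, the splitting of
$6.83$ GHz gives $\delta\simeq3.5\times10^{-16}$. A packet of width $1$ mm and
velocity spread $1$ cm/s has $N\simeq1.4\times10^4$. By (\ref{up}), its fall in
a uniform field can be duplicated by the orthogonal superposition to about
$5\times10^{-12}$, in every probability for the height and at all times. By
(\ref{up}) and (\ref{low}), the violation ceases to be suppressed only when $N$
reaches the order of $1/\delta\simeq3\times10^{15}$.

The scope of these results is as follows. What fails is Galileo's statement,
that any body can be made to fall as any other does. The equivalence of a
uniform field and an acceleration is intact, and the proofs use it. The quantity
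$\V_{\alpha\beta}$ is a difference of probabilities and not of accelerations, so
it does not imply the additional oscillation length proposed in \cite{dva}. The
states that approach (\ref{main}) are intricate, and I do not claim that they are
practical. Theorem 2 is proved only for two flavors in non-relativistic motion,
and its constants are not optimized.

Within this scope, the thesis that states without a classical counterpart carry
an unavoidable violation becomes a theorem with an exact value. The value
differs in form from the original estimate. For packets of bounded size it is of
first order in the mass splitting, and it grows in proportion to the phase-space
area until it saturates. Its origin is the interference of de Broglie waves in
space. The mixing of masses reduces it by the factor $|\cos2\theta|$.

%............................................................................

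\begin{thebibliography}{99}

\bibitem{dva} D. V. Ahluwalia, ``Principle of equivalence and wave-particle
duality in quantum gravity,'' in {\em Memorias del III Taller de la DGFM-SMF},
eds. N. Bret\'on, O. Pimentel and J. Socorro (2000).

\bibitem{ara} G. Z. Adunas, E. Rodriguez-Milla and D. V. Ahluwalia, Phys. Lett.
B 485 (2000) 215.

\bibitem{vo} L. Viola and R. Onofrio, Phys. Rev. D 55 (1997) 455,
quant-ph/9612039.

\bibitem{spp} L. Seveso, V. Peri and M. G. A. Paris, arXiv:1603.09559 and
arXiv:1702.07526.

\bibitem{ah} C. Anastopoulos and B. L. Hu, Class. Quantum Grav. 35 (2018)
035011, arXiv:1707.04526.

\bibitem{nar} F. J. Narcowich, J. Math. Phys. 29 (1988) 2036.

\bibitem{bw} T. Br\"ocker and R. F. Werner, J. Math. Phys. 36 (1995) 62.

\bibitem{fri} M. Frigerio {\em et al.}, ``Unifying entanglement and
nonclassicality via the Narcowich-Wigner spectrum,'' arXiv:2611.03544.

\bibitem{dp} N. C. Dias and J. N. Prata, ``The Narcowich-Wigner spectrum of a
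pure state,'' arXiv:0812.0043.

\bibitem{zb} M. Zych and \v C. Brukner, Nature Phys. 14 (2018) 1027.

\bibitem{rosi} G. Rosi {\em et al.}, Nature Commun. 8 (2017) 15529.

\bibitem{osv} R. Onofrio, A. R. H. Smith and L. Viola, arXiv:2512.06333.

\bibitem{bjll} M. Blasone, P. Jizba, G. Lambiase and L. Petruzziello,
arXiv:2001.09974.

\bibitem{tsi} B. Tsirelson, ``How often is the coordinate of a harmonic
oscillator positive?'' quant-ph/0611147.

\bibitem{gupta} S. Gupta, K. Dieckmann, Z. Hadzibabic and D. E. Pritchard,
Phys. Rev. Lett. 89 (2002) 140401.

\bibitem{nw} T. D. Newton and E. P. Wigner, Rev. Mod. Phys. 21 (1949) 400.

\bibitem{kmm} A. Kempf, G. Mangano and R. B. Mann, Phys. Rev. D 52 (1995) 1108.

\bibitem{acf} K. Abdelkhalek, W. Chemissany, L. Fiedler, G. Mangano and
R. Schwonnek, Phys. Rev. D 93 (2016) 123518.

\bibitem{hps} P. F. Harrison, D. H. Perkins and W. G. Scott, Phys. Lett. B 530
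(2002) 167.

\end{thebibliography}

\end{document}
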